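# A short proof of near-quadratic error-free graph matching above Otter's threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Wang and Ying proved that correlated Erdős–Rényi graphs of diverging, at most polylogarithmic degree can be matched without errors in time $n^{2+o(1)}$, for every correlation above Otter's threshold. We give a short, self-contained proof. Its main step is an elementary operation that turns a tree correlation test with false-positive rate $q$ into one with rate $O(q^{6/5})$. The resulting algorithm needs no likelihood ratios or permanents, and it works for degrees up to $n^{o(1/\log\log n)}$. The guarantees for the original algorithm follow as well.

## 1. Introduction

In the model $\mathrm{CER}(n,\lambda,s)$, each pair of vertices of $[n]$ is independently an edge of both $G$ and $G'$, of $G$ only, or of $G'$ only, with probabilities $\lambda s/n$, $\lambda(1-s)/n$ and $\lambda(1-s)/n$. Then $G'$ is relabelled by a uniformly random permutation $\pi$, which we want to recover. As in [1], $\lambda$ and $s$ are known and arithmetic has unit cost. "Whp" means with probability $1-o(1)$.

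Let $\nu_K$ be the number of unlabelled rooted trees with $K$ vertices. Otter [10] proved that $\nu_K^{1/K}\to1/\alpha$, where $\alpha\approx0.338$. Throughout, $s\in(\sqrt\alpha,1]$ is fixed. In particular $s>1/2$.

### The algorithm

A *test* is a possibly randomized procedure that accepts or rejects a pair of unlabelled rooted trees. We use the matching procedure of [1], leaving the test $\Psi$, the depth $d$ and the degree cutoff $\tau$ as parameters.

For an edge $uw$ of $G$, let $T_{w\setminus u}$ be the ball of radius $d$ about $w$ in $G-u$, rooted at $w$. Call it *valid* if the ball of radius $d$ about $w$ in $G$ is a tree whose vertices all have $G$-degree at most $\tau$. Define $T'_{x\setminus v}$ in $G'$ in the same way.

**Align$(\Psi,d,\tau)$.**

1. Run $\Psi$, with fresh randomness, on every pair of valid trees $(T_{w\setminus u},T'_{x\setminus v})$. If it accepts, call $(w,x)$ a *witness* for $(u,v)$.
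2. For each $(u,v)$, scan its witnesses in any order. Keep a witness if its $w$ and its $x$ are both new among those kept. Call $(u,v)$ a *candidate* if five are kept.
3. For each $u$ that has a candidate $(u,v)$, set $\pi'(u)=v$ for one such $v$.
4. Start with $\hat\pi=\pi'$. While some vertex of $G$ is unmatched, add to $\hat\pi$ an unmatched pair $(u,v)$ maximizing
$$W(u,v)=\#\{\text{matched } i:\ ui\in E(G),\ v\hat\pi(i)\in E(G')\}.$$

Say that the algorithm **succeeds** if all of the following hold.

* *Error-free almost-exact recovery.* Whp $\pi'$ is defined on $n-o(n)$ vertices and agrees with $\pi$ on all of them.
* *Exact recovery.* If $\lambda s\ge(1+\varepsilon)\log n$ for a constant $\varepsilon>0$, then $\hat\pi=\pi$ whp.
* *Time.* Every execution takes time $O\big(n^2+(|E|+|E'|+|E||E'|)n^{o(1)}\big)$, where $E,E'$ are the edge sets. This is $n^{2+o(1)}$ with probability $1-o(e^{-n})$.

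**Theorem 1.** *Let $\lambda\to\infty$.*

**(A)** *If $\lambda=n^{o(1/\log\log n)}$, then Align succeeds with the test of Section 2 and the parameters of Section 4.*

**(B)** *If $\lambda=(\log n)^{O(1)}$, then the algorithm TBAlign of [1] succeeds.*

TBAlign is Align with an approximate likelihood-ratio test, recalled in Section 4. Part (B) is exactly Theorems 1 and 2 of [1]. Part (A) gives the same guarantees with a simpler algorithm and for a wider range of $\lambda$.

### Previous work

Mao, Wu, Xu and Yu [7] obtained these recovery guarantees for $s>\sqrt\alpha$ in polynomial time, with an exponent that diverges as $s\downarrow\sqrt\alpha$. Mao, Rudelson and Tikhomirov [6] obtained exact recovery in near-quadratic time for $s$ close to 1.

Ganassali, Lelarge and Massoulié [3] reduced partial recovery to correlation testing on trees. Ganassali, Massoulié and Semerjian [4] showed that the large-degree threshold for this testing problem is $\sqrt\alpha$, by diagonalizing the likelihood ratio. Muratori and Semerjian [9] proposed faster truncated scores, with conjectured thresholds.

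Cheng, Wang and Ying reached time $n^{2+o(1)}$ for all $s>\sqrt\alpha$, first for sublogarithmic degrees with $o(n)$ errors [2], and then in the form (B) [1]. Theirs is the only earlier proof of (B) that I know. It imports a tree test from [2], boosts it by a maximum-matching argument, and makes it efficient by approximating permanents. It also imports a seeded matching theorem from [7].

### What is new and what is borrowed

* **One amplification lemma** (Lemma 5) gives both a doubly exponentially small error and a fast test. It centres a statistic by adding simulated children of negative sign, and it also requires two disjoint accepted pairs of children.
* **The starting test** needs only Hermite polynomials and Chebyshev's inequality. No diagonalization of the likelihood ratio is used.
* **Exact recovery** follows in a few lines from the same sparsity fact that excludes wrong candidates.

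Tree-indexed features with Gaussian limits come from [4], as does the idea of propagating a test through the fourth moment of a centred bilinear count. Summing products of features over trees of a fixed size is the idea of [8]. The five-witness argument is from [1], refining [3], and we reprove it. Step 4 is a form of percolation matching [11].

Part (A) uses only Otter's theorem and textbook probability. Part (B) also uses the two published results needed to define TBAlign.

## 2. The tree test

A *GW tree* is a Galton–Watson tree with $\mathrm{Poi}(\lambda)$ offspring. Under $\mathbb Q$, the trees $T,T'$ are independent GW trees. Under $\mathbb P$ they form a *correlated pair*, defined recursively:

* the two roots have $\mathrm{Poi}(\lambda s)$ common children, each carrying a correlated pair;
* each root also has $\mathrm{Poi}(\lambda(1-s))$ private children, each carrying a GW tree.

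All these choices are independent. Each tree of a correlated pair is a GW tree. The *errors* of a test are
$$q=\mathbb Q(\text{accept}),\qquad r=\mathbb P(\text{reject}).$$
We write $|t|$ for the number of vertices of a tree $t$, and $t_1,t_2,\dots$ for the subtrees at the children of its root.

**Theorem 2.** *Put $\beta_k=\exp(-(7/6)^k)$. There are constants $K,\lambda_0$, depending only on $s$, such that for all $\lambda\ge\lambda_0$ and $k\ge0$ the test $\Phi_k$ constructed below reads $K+k$ generations and has errors*
$$q_k\le\beta_k,\qquad r_k\le e^{-\lambda/200}+\beta_k .$$

### 2.1 A test with small constant errors

Let $h_0,h_1,\dots$ be the orthonormal Hermite polynomials. If $X,X'$ are jointly Gaussian and standard, with correlation $\theta$, then
$$\mathbb E\,h_j(X)h_l(X')=\theta^j\,\mathbf 1_{j=l}.\tag{1}$$

A finite unlabelled rooted tree $\sigma$ is determined by the multiplicities $m_\rho$ with which the trees $\rho$ occur among $\sigma_1,\sigma_2,\dots$. These satisfy $\sum_\rho m_\rho|\rho|=|\sigma|-1$. Define, by recursion on $|\sigma|$,
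$$f_\sigma(t)=\prod_{\rho:\,m_\rho>0} h_{m_\rho}\big(g_\rho(t)\big),\qquad 
g_\sigma(t)=\frac1{\sqrt\lambda}\Big(\sum_i f_\sigma(t_i)-\lambda\,\mathbb E f_\sigma(T)\Big).$$
For the one-vertex tree, $f_\sigma=1$ and $g_\sigma$ is the standardized root degree. In general $g_\sigma$ reads at most $|\sigma|$ generations.

**Lemma 3.** *Under $\mathbb P$, as $\lambda\to\infty$, all joint moments of the pairs $(g_\sigma(T),g_\sigma(T'))$ converge to those of independent pairs $(X_\sigma,X'_\sigma)$ of standard Gaussians with correlation $s^{|\sigma|}$.*

*Proof.* Suppose the claim holds for the family of trees with fewer than $m$ vertices, which is vacuous for $m=1$. Let $|\sigma|,|\rho|\le m$. Each $f_\sigma$ is a fixed polynomial in the $g$'s of smaller trees, so all joint moments of the variables $f_\sigma(T),f_\sigma(T')$ converge. By (1),
$$\mathbb E f_\sigma(T)f_\rho(T)\to\mathbf 1_{\sigma=\rho},\qquad 
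\mathbb E f_\sigma(T)f_\rho(T')\to s^{|\sigma|-1}\mathbf 1_{\sigma=\rho}.$$

For a sum of $\mathrm{Poi}(\mu)$ i.i.d. vectors, each joint cumulant equals $\mu$ times the corresponding joint moment of one summand. Apply this to the common children and to the two sets of private children. The $g$'s are centred, their joint cumulants of order $j\ge3$ are $O(\lambda^{1-j/2})$, and
$$\mathbb E g_\sigma(T)g_\rho(T)=\mathbb E f_\sigma(T)f_\rho(T),\qquad 
\mathbb E g_\sigma(T)g_\rho(T')=s\,\mathbb E f_\sigma(T)f_\rho(T').$$
So all cumulants, and hence all moments, have the claimed limits. ∎

The same induction shows that every joint moment of the $f_\sigma(T)$ is a fixed polynomial in $\lambda^{-1/2}$. Each centring constant $\mathbb Ef_\sigma(T)$ can therefore be computed in $O(1)$ operations.

**Lemma 4.** *For every $\eta>0$ there is a $K$ such that, for all large $\lambda$, the test*
$$\Phi_0:\quad\text{accept if }\ Y:=\sum_{|\sigma|=K}g_\sigma(t)g_\sigma(t')\ \ge\ \tfrac12\nu_Ks^K$$
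*has both errors at most $\eta$.*

*Proof.* Apply Lemma 3. Under $\mathbb Q$, the mean of $Y$ is $0$ and its variance tends to $\nu_K$. Under $\mathbb P$, its mean tends to $\nu_Ks^K$ and its variance tends to $\nu_K(1+s^{2K})\le2\nu_K$. By Chebyshev's inequality, both errors are at most $8/(\nu_Ks^{2K})+o(1)$. Since $s^2>\alpha$, we have $\nu_Ks^{2K}\to\infty$ as $K\to\infty$. ∎

### 2.2 Amplification

In a *signed GW tree*, each vertex independently has $\mathrm{Poi}(\lambda)$ children joined by edges of sign $+1$ and $\mathrm{Poi}(\lambda)$ children joined by edges of sign $-1$.

To *pad* a tree, give all its edges sign $+1$. Then attach to each of its vertices $\mathrm{Poi}(\lambda)$ new children by edges of sign $-1$, each carrying an independent signed GW tree. A padded GW tree is a signed GW tree.

Our tests first pad their two inputs independently, down to the depth that they read, and are deterministic after that. In this subsection $\mathbb P$ and $\mathbb Q$ include the padding. We let $\Phi_0$ ignore negative edges and everything below them, so its errors do not change.

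Given a deterministic $\{0,1\}$-valued test $\Phi$ on signed trees, define a test $\Phi^+$ that reads one more generation. Let $a_i$ and $b_j$ be the signs of the root edges of $t$ and $t'$, and put $A_{ij}=\Phi(t_i,t'_j)$. Then **$\Phi^+$ accepts if both of the following hold:**

(i) $Z:=\sum_{i,j}a_ib_jA_{ij}\ge\lambda/10$;

(ii) $A$ has two ones lying in different rows and different columns.

**Lemma 5.** *Let $\lambda\ge10$ and $C=4\cdot10^6$. If $\Phi$ has errors $q$ and $r\le1/2$, then $\Phi^+$ has errors*
$$q^+\le Cq^{6/5},\qquad r^+\le e^{-\lambda/200}+Cq .$$

*Proof.* **Under $\mathbb Q$.** The root degrees $N,N'$ are independent $\mathrm{Poi}(2\lambda)$ variables. Given $A$, the signs are independent and uniform. Let $M$ be the number of ones in $A$.

The expected number of ordered pairs of ones as in (ii) is $(2\lambda)^4q^2$. The expected number of other ordered pairs of ones, equal pairs included, is at most $q\,\mathbb E[NN'(N+N')]\le24\lambda^3q$. Hence
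$$\mathbb Q(\text{ii})\le16\lambda^4q^2,\qquad \mathbb EM^2\le16\lambda^4q^2+24\lambda^3q.\tag{2}$$

In the expansion of $\mathbb E[Z^4\mid A]$, a term survives only if its four row indices are equal in pairs and so are its four column indices. There are $3\cdot3$ choices of the two pairings. Each contributes either $M^2$ or
$$\sum_{i,i',j,j'}A_{ij}A_{ij'}A_{i'j}A_{i'j'}\le M^2.$$
Thus $\mathbb EZ^4\le9\,\mathbb EM^2$, and Markov's inequality gives
$$\mathbb Q(\text{i})\le9\cdot10^4\,(16q^2+24q/\lambda).\tag{3}$$
If $q\le\lambda^{-5}$, then (2) gives $q^+\le16q^{6/5}$. Otherwise $1/\lambda\le q^{1/5}$, and (3) gives $q^+\le Cq^{6/5}$.

**Under $\mathbb P$.** By Poisson thinning we may generate the padded pair as follows. Take $N\sim\mathrm{Poi}(4\lambda)$ independent padded correlated pairs $(T_i,T'_i)$. Independently give them i.i.d. marks $(a_i,b_i)$ with this law:

| mark | $(1,1)$ | $(1,0)$ | $(0,1)$ | $(-1,0)$ | $(0,-1)$ | $(0,0)$ |
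|---|---|---|---|---|---|---|
| probability | $s/4$ | $(1-s)/4$ | $(1-s)/4$ | $1/4$ | $1/4$ | $s/4$ |

Attach $T_i$ to the first root with sign $a_i$ if $a_i\ne0$. Attach $T'_i$ to the second root with sign $b_i$ if $b_i\neq0$. Note that $\mathbb Ea_i=\mathbb Eb_i=0$. With $A_{ij}=\Phi(T_i,T'_j)$ for all $i,j\le N$, we have $Z=D+R$, where
$$D=\sum_ia_ib_iA_{ii},\qquad R=\sum_{i\ne j}a_ib_jA_{ij}.$$

The variable $D$ counts the common children whose pair is accepted. It is Poisson with mean $\lambda s(1-r)\ge\lambda/4$, so $\mathbb P(D<\lambda/5)\le e^{-\lambda/200}$ by the Chernoff bound.

For $i\ne j$ and $k\ne l$, we have $\mathbb E\,a_ib_ja_kb_l=0$ unless $\{i,j\}=\{k,l\}$. Also $T_i$ and $T'_j$ are independent for $i\neq j$. Therefore
$$\mathbb ER^2\le2\,\mathbb E\sum_{i\ne j}A_{ij}=32\lambda^2q,$$
and so $\mathbb P(|R|>\lambda/10)\le3200q$.

If $D\ge\lambda/5$ and $|R|\le\lambda/10$, then (i) holds. So does (ii), because $D\ge2$. ∎

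*Proof of Theorem 2.* Take $\Phi_0$ from Lemma 4 with $\eta=C^{-30}$, take $\lambda_0\ge400$ large enough for that lemma, and put $\Phi_{k+1}=\Phi_k^+$. For $q\le\eta$ we have $Cq^{6/5}\le q^{7/6}$. Lemma 5 and induction now give
$$q_k\le\eta^{(7/6)^k}\le\beta_k,\qquad 
r_{k+1}\le e^{-\lambda/200}+(C\eta)^{(7/6)^k}\le e^{-\lambda/200}+\beta_{k+1}<\tfrac12 .\qquad∎$$

On padded trees $t,t'$, the test $\Phi_k$ takes time $O(|t||t'|)$. Indeed, evaluate $\Phi_j$ on all pairs of subtrees rooted at depth $k-j$, for $j=0,\dots,k$. Conditions (i) and (ii) are checked in time linear in the size of $A$, since (ii) says that the ones do not all lie in a single row or a single column.

## 3. From trees to graphs

**Proposition 6.** *Let $\lambda\to\infty$, and let the integers $d\ge1$ and $\tau\ge\lambda$ satisfy*
$$\tau^d=n^{o(1)},\qquad \lambda^{d+2}\Pr(\mathrm{Poi}(\lambda)\ge\tau)\to0.\tag{4}$$
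*Let $\Psi$ read $d$ generations, have errors $q\le n^{-5}$ and $r\le1/2$, and always run in time $n^{o(1)}$ on valid trees. Then Align$(\Psi,d,\tau)$ succeeds.*

*Proof.* The test ignores labels, and our arguments hold for all scanning orders and tie-breaking rules. So we may assume that $\pi$ is the identity. The union $H=G\cup G'$ is distributed as $G(n,\Lambda/n)$, where $\Lambda=(2-s)\lambda\le2\lambda$. A valid tree has at most $B:=\tau^{d+1}=n^{o(1)}$ vertices.

**(a) Whp, any two distinct vertices are joined in $H$ by at most two paths of length at most $2d+2$.**

In a connected graph with at most one cycle, two vertices are joined by at most two paths. So the union of three such paths has $k\le6d+6$ vertices and at least $k+1$ edges. The probability that $H$ has such a subgraph is at most
$$\sum_{k\le6d+6}\binom nk\binom{\binom k2}{k+1}\Big(\frac{2\lambda}n\Big)^{k+1}\le\frac\lambda n\sum_{k\le6d+6}k\,(e^2\lambda)^k=n^{-1+o(1)}.$$

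**(b) Whp, the two trees of every accepted pair share a vertex.**

Fix $u,w,v,x$ and two ordered trees $t,t'$, each with depth at most $d$ and at most $B$ vertices. Order the children in the graphs by label. Run breadth-first search to depth $d$ from $w$ in $G-u$, and let $S$ be the set it finds. If $x\notin S$, do the same from $x$ in $G'-v-S$. If $T_{w\setminus u}$ and $T'_{x\setminus v}$ are valid, disjoint and of shapes $t,t'$, then these searches produce $t$ and $t'$.

No vertex pair is inspected twice. So, as long as the searches follow $t$ and $t'$, the next vertex has $\mathrm{Bin}(m,\lambda/n)$ children, where $m$ is the number of available vertices. The required number $c$ of children satisfies $m-c\ge n-2B-2$, and
$$\Pr\big(\mathrm{Bin}(m,\lambda/n)=c\big)\le\frac{\lambda^c}{c!}e^{-\lambda(m-c)/n}\le e^{\lambda(2B+2)/n}\Pr(\mathrm{Poi}(\lambda)=c).$$
Multiply over the at most $2B$ steps. The probability of producing $(t,t')$ is at most $1+o(1)$ times its probability under $\mathbb Q$, uniformly in $t,t'$.

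Summing over $t,t'$, the two trees are valid, disjoint and accepted with probability at most $(1+o(1))n^{-5}$. There are at most $n^4$ choices of $u,w,v,x$, so (b) follows.

**(c) If (a) and (b) hold, there is no candidate $(u,v)$ with $u\ne v$.**

Let $(w,x)$ be a witness for $(u,v)$, and let $z$ lie in both of its trees. Then $H$ contains a walk $u,w,\dots,z,\dots,x,v$ of length at most $2d+2$, whose parts from $u$ to $z$ and from $z$ to $v$ are paths.

If the first part meets $v$, stop there. This gives a $u$–$v$ path starting with $uw$. Otherwise the walk from $u$ to $x$ avoids $v$. Shorten it to a path and append $xv$ to get a $u$–$v$ path ending with $xv$.

A path has one first edge and one last edge, so it arises from at most two kept witnesses. Five kept witnesses would thus give three distinct paths, contradicting (a).

**(d) Whp, $(u,u)$ is a candidate for all but $o(n)$ vertices $u$.**

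Four kept witnesses block at most eight witnesses of the form $(w,w)$. By symmetry and Markov's inequality, it therefore suffices to show that a fixed pair $(u,u)$ whp has nine witnesses of this form.

We use the standard breadth-first coupling of the ball of radius $d+2$ about $u$ in $H$ with a $\mathrm{Poi}(\Lambda)$ Galton–Watson tree. To that depth the tree has expected size $n^{o(1)}$, so whp it has at most $n^{1/5}$ vertices. Up to this size, each binomial offspring law is within total variation distance $(\Lambda^2+n^{1/5}\Lambda)/n$ of $\mathrm{Poi}(\Lambda)$. The uninspected pairs inside the ball contain an edge with probability at most $n^{2/5}\Lambda/n$. So whp the ball equals the tree.

Each edge of $H$ independently belongs to both graphs, to $G$ only, or to $G'$ only, with odds $s:(1-s):(1-s)$. Mark the edges of the tree in the same way. The root components of its $G$-edges and its $G'$-edges then form a correlated pair.

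In these two components, the expected number of vertices of depth at most $d+1$ and degree above $\tau$ is at most $2\lambda^{d+2}\Pr(\mathrm{Poi}(\lambda)\ge\tau)=o(1)$. So whp all the trees $T_{w\setminus u}$ and $T'_{w\setminus u}$ are valid, and they are the depth-$d$ subtrees at the children of the two roots. In a correlated pair, the number of common children whose subtrees are accepted is Poisson with mean $\lambda s(1-r)\to\infty$. It is at least nine whp.

Together, (c) and (d) prove error-free almost-exact recovery.

**(e) Exact recovery.**

Suppose $\lambda s\ge(1+\varepsilon)\log n$. Then $G\cap G'$ can be coupled to contain $G(n,p)$ with $p=(1+\varepsilon)(\log n)/n$. Fix $\delta>0$ with $(1+\varepsilon)(1-\delta)>1+\varepsilon/2$.

Let $U$ be a set of $k\le\delta n$ vertices. For large $n$, a given $u\in U$ has at most two $G(n,p)$-neighbours outside $U$ with probability at most
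$$3(np)^2(1-p)^{n-k-2}\le n^{-1-\varepsilon/2}.$$
These events are independent over $u\in U$, and $\sum_{k\ge1}n^kn^{-k(1+\varepsilon/2)}\to0$. So whp every nonempty $U$ with $|U|\le\delta n$ contains a vertex with at least three $(G\cap G')$-neighbours outside $U$.

Whp Step 4 starts from a correct matching with at most $\delta n$ unmatched vertices. While the matching is correct, let $U$ be the unmatched set. Some $u\in U$ has $W(u,u)\ge3$, whereas $W(u,v)\le2$ for all $u\ne v$ by (a). So the next pair added is correct. By induction, $\hat\pi=\pi$.

**(f) Time.**

After $O(n^2)$ preprocessing, each local tree is built or found invalid in time $O(B)$, by a search that stops at a cycle or at a degree above $\tau$. Steps 1 and 2 handle at most $4|E||E'|$ pairs of trees, and Step 3 takes time $O(n^2)$.

In Step 4, store the unmatched pairs in buckets indexed by $W$. Each matched pair $(u,v)$, including those of $\pi'$, costs $O(n+\deg_G(u)\deg_{G'}(v))$ operations. The total is $O(n^2+|E||E'|)$.

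Finally, the Chernoff bound gives $|E|,|E'|\le n\lambda$ except with probability $2e^{-(n-1)\lambda/6}=o(e^{-n})$. ∎

## 4. Proof of Theorem 1

We check the hypotheses of Proposition 6. If $0<\gamma\le1$ and $\tau\ge(1+\gamma)\lambda$, the Chernoff bound for a Poisson variable of mean $\tau/(1+\gamma)$ gives
$$\Pr(\mathrm{Poi}(\lambda)\ge\tau)\le e^{-\gamma^2\tau/6}.\tag{5}$$

### Part (A)

Take
$$k=\lceil14\log\log n\rceil,\qquad d=K+k,\qquad\tau=\lceil\lambda\log n\rceil.$$
Then $\tau^d=n^{o(1)}$, and (5) with $\gamma=1$ gives the rest of (4). By Theorem 2, $q_k\le n^{-\log n}$ and $r_k=o(1)$.

Let $\Psi$ be $\Phi_k$, modified to reject as soon as a padded tree exceeds $(2\lambda)^d\log n=n^{o(1)}$ vertices. Then $\Psi$ always runs in time $n^{o(1)}$. The modification cannot increase $q$. It increases $r$ by $o(1)$, because a signed GW tree of depth $d$ has expected size at most $2(2\lambda)^d$. So Proposition 6 applies. ∎

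If only random bits are available, sample each of the $n^{o(1)}$ Poisson variables in a call by inversion, to total variation accuracy $n^{-10}$. This changes the errors by at most $n^{-10+o(1)}$, so the hypotheses still hold.

### Part (B)

**The algorithm.** TBAlign uses
$$d=\lceil(\log n)^{1/3}\rceil,\qquad\tau=\Big\lceil\max\Big\{\sqrt{\log n},\ \lambda\Big(1+\frac1{\log\log n}\Big)\Big\}\Big\rceil.$$
Here $d\log\tau=O((\log n)^{1/3}\log\log n)$, so (5) with $\gamma=1/\log\log n$ gives (4).

Its test accepts when $\hat L>e^{1/16}\theta$, where $\theta=n^{(\log\log n)/2}$ and $\hat L$ estimates the likelihood ratio $L_d$ of $\mathbb P$ to $\mathbb Q$ on $d$ generations. The estimate is built from two published results.

1. *The likelihood-ratio recursion* [3, Lemma 2.1]. We have $L_0=1$. If the roots have $c$ and $c'$ children, then
$$L_h(t,t')=e^{\lambda s}\sum_{m=0}^{\min(c,c')}(1-s)^{c+c'-2m}S_m(F),\qquad F_{ij}=\frac s\lambda L_{h-1}(t_i,t'_j).\tag{6}$$
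Here $0^0=1$, and $S_m(F)$ is the sum of all products of $m$ entries of $F$ in distinct rows and columns.

2. *Permanent approximation* [5]. The permanent of a nonnegative matrix can be approximated within a factor $1\pm\delta$, with failure probability $\xi$, in a number of operations polynomial in the dimension, $1/\delta$ and $\log(1/\xi)$.

Border $F$ with $c-m$ columns of ones and $c'-m$ rows of ones, putting zeros in the new corner. The permanent of this matrix is $(c-m)!\,(c'-m)!\,S_m(F)$. Indeed, a term avoiding the corner uses exactly $m$ entries of $F$, and each choice of these entries extends in $(c-m)!\,(c'-m)!$ ways.

TBAlign obtains $\hat L$ by evaluating (6) from the bottom up with approximate permanents. It takes
$$\delta=\frac1{64\Delta^d},\qquad\xi=\frac{n^{-11}}{J},\qquad J=(\Delta+1)\sum_{j=0}^d\Delta^{2j},$$
where $\Delta$ is the larger of 2 and the greatest number of children in the two trees.

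**Time and accuracy.** At most $J$ permanents are approximated. On valid trees $\Delta\le\tau$, so the time is polynomial in $\tau^d$ and $\log n$, hence $n^{o(1)}$.

On any input, all the approximations succeed with probability at least $1-n^{-11}$. The right side of (6) is a polynomial in $F$ of degree at most $\Delta$ with nonnegative coefficients. So an error factor $e^{\pm b}$ at one level becomes at most $e^{\pm(\Delta b+2\delta)}$ at the next. After $d$ levels the exponent is at most $2\delta\Delta^d\le1/16$. Thus $\hat L$ is within a factor $e^{\pm1/16}$ of $L_d$.

**Errors.** Since $\mathbb E_{\mathbb Q}L_d=1$, for large $n$ we have
$$q\le\mathbb Q(L_d>\theta)+n^{-11}\le\theta^{-1}+n^{-11}\le n^{-5}.$$
For $r$, compare with the test $\Phi_{d-K}$ of Theorem 2. On the event $\{L_d\le e^{1/8}\theta\}$ we have $\mathbb P\le e^{1/8}\theta\,\mathbb Q$. Splitting according to whether $\Phi_{d-K}$ accepts gives
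$$r\le\mathbb P(L_d\le e^{1/8}\theta)+n^{-11}\le r_{d-K}+e^{1/8}\theta\,q_{d-K}+n^{-11}\le e^{-\lambda/200}+2n^{-11},$$
because $\beta_{d-K}\le n^{-\log n}$ for large $n$. So Proposition 6 applies. ∎

These two error bounds also imply Theorem 3 of [1], with its term $7/\lambda$ improved to $e^{-\lambda/200}+n^{-11}$.
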